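\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[mathscr]{eucal}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sb}{\mathbb S^1}
\newcommand{\F}{\mathscr F}
\newcommand{\ve}{\varepsilon}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\head}[1]{\smallskip\noindent{\bfseries\sffamily #1}\ }

\begin{document}

\title[The threshold for rank one chaos]{The sharp threshold for rank one chaos near a dissipative homoclinic loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when weak periodic forcing turns a dissipative homoclinic loop of a planar vector field into a strange attractor. For the forcing $\mu(\rho h(x,y)+\sin\omega t)$ and every $\omega\ne0$, we find the exact interval of $\rho$, up to its endpoints, in which SRB measures occur for a set of $\mu$ with positive lower density at $0$. The eigenvalues of the saddle may be resonant. We also show that a single SRB measure describes almost every orbit in two regimes, one of which occurs at every frequency. These results strengthen a theorem of Wang and Ott.
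\end{abstract}

\maketitle

\section{Introduction}

In this paper we locate the onset of observable chaos near a periodically forced dissipative homoclinic loop. The return map to a cross-section is close to a map of the circle. We prove that strange attractors with SRB measures appear, with positive density in the forcing amplitude, as soon as this circle map has a fold.

\head{A. Rank one maps.}
Benedicks and Carleson \cite{BC} showed that strongly dissipative H\'enon maps have strange attractors for a set of parameters of positive measure, and Mora and Viana \cite{MV} extended this to H\'enon-like families. Wang and Young \cite{WY1,WY4,WY5} developed a theory for families that degenerate to one-dimensional maps as the dissipation increases. Its main hypothesis is that the one-dimensional family passes transversally through a Misiurewicz map. In applications this is usually verified by making the shear very large, as in \cite{WY2}.

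\head{B. Periodically forced homoclinic loops.}
Afraimovich and Shilnikov \cite{AS} reduced the dynamics near a forced loop to an annulus map. They found an invariant torus when the limiting circle map is a diffeomorphism, and horseshoes when it stretches strongly; see \cite{SST} for an account.

Wang and Ott \cite{WO} obtained SRB measures for the forcing $\mu(\rho h+\sin\omega t)$. They assume that the saddle is analytic with Diophantine eigenvalues and that $|\omega|$ is large. They also require the ratio $r_M$ of the mean of the Melnikov function to its amplitude to lie in $[202/99,396/101]$. For a Duffing equation with a nonresonant saddle, Wang \cite{W} treated high frequencies and values of $r_M$ up to order $\sqrt\omega$. Wang and Oksasoglu \cite{WOk} found H\'enon-like attractors, for a set of $\mu$ of positive measure, in homoclinic tangles ($|r_M|<1$), again for nonresonant saddles and large frequency. Extensions to heteroclinic cycles in the regime of strong shear appear in \cite{MO,R}.

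\head{C. Summary of results.}
Let $\beta$ be the unstable eigenvalue. We show that, for every $\omega\neq0$, SRB measures occur with positive lower density when
\[
-1<r_M<\sqrt{1+\omega^2/\beta^2}.
\]
They do not occur for small $\mu$ when $r_M$ is outside the closure of this interval. We need no nonresonance condition and only finite smoothness. The result is a special case of a criterion for general periodic forcing.

The theorem of \cite{WO} also says that almost every point of the cross-section is generic for one SRB measure. We prove this for $1<r_M\le|\omega|/(\kappa_0\beta)$, where $\kappa_0$ is an absolute constant. We also prove it for every $\omega\ne0$ on infinitely many intervals of $r_M$. For general forcing we show that it can fail inside the chaotic range.

Section~\ref{s:results} contains the statements, and Section~\ref{s:model} recalls rank one theory. The return map is computed in Section~\ref{s:return}, and its one-dimensional limit is studied in Section~\ref{s:windows}. The theorems are proved in Sections~\ref{s:proof1} and~\ref{s:proof2}. Two computations are postponed to Section~\ref{s:comp}.

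\head{D. Sources of the method.}
The division of the return map into two passages, and the use of $\ln\mu$ as parameter, come from \cite{AS,WO}. Cases (a) and (b) of Theorem~\ref{t:main} are essentially classical and are included to prove sharpness.

The closest precedent for case (c) is the work of D\'iaz, Rocha and Viana \cite{DRV} on critical saddle-node cycles. They obtain positive density from a limiting family of noninvertible circle maps, building on \cite{NPT}. The monotone upper map in Section~\ref{s:windows} is a standard tool of rotation theory \cite{Bo}. Rescaling near a tangency is also standard \cite{PT}, and I follow McMullen \cite{Mc} in allowing the tangency to unfold to finite order. Section~\ref{s:large} makes the large shear argument of \cite{WY2,O} uniform up to a logarithmic singularity.

\section{Statement of results}\label{s:results}

Let $z=(x,y)\in\mathbb R^2$ and $\theta\in\Sb=\mathbb R/2\pi\mathbb Z$. For small $\mu>0$ consider
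\begin{equation}\label{e:ode}
\frac{dz}{dt}=V(z)+\mu W(z,\theta),\qquad \frac{d\theta}{dt}=\omega .
\end{equation}
We take $\omega>0$; negative $\omega$ is handled by reversing $\theta$. Assume that $V(0)=0$ and $DV(0)=\operatorname{diag}(-\alpha,\beta)$. Assume also that $V$ has a homoclinic solution $\ell(s)$ which leaves $0$ tangent to the positive $y$-axis and returns tangent to the positive $x$-axis. The fields $V$ and $W$ are $C^4$ near $\ell$ and $C^6$ near $z=0$.

\medskip\noindent{\bf (H1) Dissipative saddle.} $0<\beta<\alpha$.\medskip

Let $(u(s),v(s))$ be the unit tangent to $\ell$. Put $\mathbf e=(v,-u)$ and $E(s)=\langle DV(\ell(s))\mathbf e(s),\mathbf e(s)\rangle$. Then $E\to\beta$ as $s\to\infty$ and $E\to-\alpha$ as $s\to-\infty$. Define the Melnikov function $M$ and its companion $Q$ by
\[
M(\theta)=\int_{-\infty}^\infty\langle W(\ell(s),\theta+\omega s),\mathbf e(s)\rangle\, e^{-\int_0^sE}\,ds,
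\qquad Q=\beta M-\omega M'.
\]

\medskip\noindent{\bf (H2) Nondegeneracy.} $M$ is real analytic, and the zeros of $Q$ in $\{M>0\}$ are simple.\medskip

Analyticity of $M$ is automatic when $W$ is a trigonometric polynomial in $\theta$.

Let $O_\mu$ be the periodic orbit that continues the saddle. Let $\mathscr U$ be a small neighborhood of $(\ell\cup\{0\})\times\Sb$, independent of $\mu$. In Section~\ref{s:return} we define an annulus $\Sigma$ of width comparable to $\mu$, transverse to the flow. Its return map, which may be only partially defined, is denoted $\F_\mu$.

An invariant probability measure $\nu$ is \emph{SRB} if it has a positive Lyapunov exponent almost everywhere and absolutely continuous conditional measures on unstable manifolds. A point is \emph{generic} for $\nu$ if its orbit equidistributes to $\nu$. A set $\Delta$ has \emph{positive lower density} if $\liminf_{r\to0^+}|\Delta\cap(0,r)|/r>0$.

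\begin{theorem}\label{t:main}
Assume {\rm(H1)}.
\begin{enumerate}[\rm(a)]
\item Suppose that $M<0$ everywhere. For small $\mu$, every solution that stays in $\mathscr U$ converges to $O_\mu$.
\item Suppose that $M>0$ and $Q>0$ everywhere. For small $\mu$ there is an invariant Lipschitz torus, and every solution that stays in $\mathscr U$ converges to this torus or to $O_\mu$. The map $\F_\mu$ has no SRB measure.
\item Suppose that {\rm(H2)} holds and $Q$ has a zero in $\{M>0\}$. There is a set $\Delta$ of positive lower density such that, for $\mu\in\Delta$, the map $\F_\mu$ has an ergodic SRB measure $\nu$. Moreover, some iterate of $\F_\mu$ maps a rectangle $R\subset\Sigma$ into its interior, and Lebesgue almost every point of $R$ is generic for $\nu$.
\end{enumerate}
\end{theorem}

If (H2) holds and $\max M\ne0$, exactly one of these cases occurs. Indeed, $Q$ has positive mean when $M>0$ everywhere. If $M$ has both zeros and positive values, then $Q$ vanishes at a minimum of $\beta\theta-\omega\ln M(\theta)$ on a component of $\{M>0\}$.

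The forcing considered in \cite{WO} is
\begin{equation}\label{e:forcing}
W(z,\theta)=(\rho h(z)+\sin\theta)\,(-1,1).
\end{equation}
For this forcing $M(\theta)=-\rho A-C\sin\theta-S\cos\theta$, where
\[
(A,C,S)=\int_{-\infty}^\infty\bigl(h(\ell(s)),\cos\omega s,\sin\omega s\bigr)\,(u+v)(s)\,e^{-\int_0^sE}\,ds .
\]
As in \cite{WO}, we assume $C^2+S^2\ne0$. Put
\[
r_M=\frac{-\rho A}{\sqrt{C^2+S^2}},\qquad K=\frac\omega\beta .
\]
The function $Q$ is a sinusoid whose mean divided by its amplitude is $r_M/\sqrt{1+K^2}$. Theorem~\ref{t:main} therefore gives the following.

\begin{corollary}\label{c:sharp}
Assume {\rm(H1)} and \eqref{e:forcing}. For every $\omega>0$, conclusion {\rm(a)} holds if $r_M<-1$, conclusion {\rm(c)} holds if $-1<r_M<\sqrt{1+K^2}$, and conclusion {\rm(b)} holds if $r_M>\sqrt{1+K^2}$.
\end{corollary}

The next theorem concerns the whole cross-section.

\begin{theorem}\label{t:global}
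There is an absolute constant $\kappa_0$, and for each $K>0$ a union $\mathscr I(K)\subset(1,\infty)$ of open intervals accumulating at $1$, with the following property. Assume {\rm(H1)}, \eqref{e:forcing}, and one of the conditions
\[
{\rm(i)}\quad 1<r_M\le K/\kappa_0,\qquad\qquad{\rm(ii)}\quad r_M\in\mathscr I(K).
\]
Then $\F_\mu(\Sigma)\subset\Sigma$ for small $\mu$. For $\mu$ in a set of positive lower density, $\F_\mu$ has an ergodic SRB measure for which Lebesgue almost every point of $\Sigma$ is generic.
\end{theorem}

Case (i) contains the range treated in \cite{WO} once $\omega\ge4\kappa_0\beta$. By Corollary~\ref{c:sharp}, its upper bound is optimal up to an absolute factor. The conclusion of Theorem~\ref{t:global} cannot be added to Theorem~\ref{t:main}(c) in general.

\begin{proposition}\label{p:counter}
For every $V$ satisfying {\rm(H1)} and every $\omega>0$ there is a forcing $W$, with $M>0$, such that Theorem~\ref{t:main}{\rm(c)} applies and $\F_\mu$ has an attracting fixed point for all small $\mu$.
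\end{proposition}

\begin{remark}
The two endpoints in Corollary~\ref{c:sharp} are not treated. For the particular forcing \eqref{e:forcing}, I do not know whether the conclusion of Theorem~\ref{t:global} holds throughout $1<r_M<\sqrt{1+K^2}$.
\end{remark}

\section{The model family and rank one attractors}\label{s:model}

We will see that $\F_\mu$ is close to the map
\begin{equation}\label{e:model}
(\theta,X)\longmapsto\bigl(\theta+a-K\ln(M(\theta)+X),\,0\bigr),
\end{equation}
where $a=K\ln\mu^{-1}+\text{const}$. On $X=0$ this gives the family
\[
f_a=f+a,\qquad f(\theta)=\theta-K\ln M(\theta),
\]
defined on $\{M>0\}$. Since $f'=Q/(\beta M)$, hypothesis (H2) implies that $f$ is analytic with nondegenerate critical points. These points do not depend on $a$.

\subsection{Theory of rank one attractors}
Let $N$ be $\Sb$ or a compact interval. Let $\varphi:N\to\inte N$ be $C^3$, with finite nonempty critical set $\mathscr C$, and let $\mathscr C_\delta$ be the $\delta$-neighborhood of $\mathscr C$.

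\begin{definition}\label{d:mis}
The map $\varphi$ is \emph{Misiurewicz} if there are $\delta_0>0$, $\Gamma_0>1$, $c_0\in(0,1]$ and $n_0$ such that the following hold.
\begin{enumerate}[(1)]
\item Suppose that $\theta,\dots,\varphi^{n-1}(\theta)\notin\mathscr C_{\delta_0}$. Then $|(\varphi^n)'(\theta)|\ge\Gamma_0^n$ if $n\ge n_0$, and $|(\varphi^n)'(\theta)|\ge c_0\Gamma_0^n$ if $\varphi^n(\theta)\in\mathscr C_{\delta_0}$.
\item $\varphi''\ne0$ on $\mathscr C_{\delta_0}$, and $\varphi^n(\mathscr C)$ misses $\mathscr C_{\delta_0}$ for all $n\geq 1$.
\item For each $\theta\in\mathscr C_{\delta_0}\setminus\mathscr C$ there is $n\ge1$ such that $\varphi^j(\theta)\notin\mathscr C_{\delta_0}$ for $0<j<n$ and $|(\varphi^n)'(\theta)|\ge c_0^{-1}\Gamma_0^{n/3}$.
\end{enumerate}
\end{definition}

A map is Misiurewicz if it has negative Schwarzian derivative, nondegenerate critical points, only repelling cycles, and critical values whose orbits stay away from $\mathscr C$ \cite{WY1,WY3}.

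A family $\varphi_a$ is \emph{admissible at $a_*$} if $\varphi=\varphi_{a_*}$ is Misiurewicz and, at $a_*$, each critical value moves at a different velocity from the point that keeps its itinerary. For $c\in\mathscr C$, the difference of these velocities equals
\begin{equation}\label{e:trans}
\sum_{j\ge0}\frac{(\partial_a\varphi_a)(\varphi^j(c))|_{a=a_*}}{(\varphi^j)'(\varphi(c))};
\end{equation}
see \cite{WY3} or \cite[\S4]{O}.

\begin{proposition}[Wang and Young]\label{p:WY}
Let $T_{a,j}$, $j\in\mathbb N$, be embeddings of $N\times[-\eta,\eta]$ into itself, of class $C^3$ in $(\theta,X,a)$. Assume the following.
\begin{enumerate}[\rm(C1)]
\item $T_{a,j}\to(F_a(\theta,X),0)$ in $C^3$ as $j\to\infty$.
\item The family $F_a(\cdot,0)$ is admissible at $a_*$.
\item $\partial_XF_{a_*}(c,0)\ne0$ for each $c\in\mathscr C$.
\item The ratio of any two values of $|\det DT_{a,j}|$ is bounded, uniformly in $a$ and $j$.
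\end{enumerate}
For each neighborhood $J$ of $a_*$ there is $\sigma>0$ such that, for all large $j$, there is $\Delta_j\subset J$ with $|\Delta_j|\ge\sigma$ and the following property. If $a\in\Delta_j$, then $T_{a,j}$ has at least one and at most $\#\mathscr C$ ergodic SRB measures, and Lebesgue almost every point is generic for one of them. The measure is unique if $\Gamma_0>10$ and every interval of monotonicity is mapped onto $\Sb$.
\end{proposition}

This is proved in \cite{WY1,WY2,WY4,WY5}. The hypotheses are in the form used in \cite[\S4]{O} and \cite{WO}; see \cite[\S1]{WY1} for interval maps and the bound $\#\mathscr C$. The bound $\sigma$ comes from the parameter exclusion estimates of \cite[\S6]{WY1}, whose constants do not depend on the dissipation. It is the bound used in \cite{WO} to obtain positive lower density.

\subsection{Windows}
\begin{definition}
A \emph{window} for $f$ is a triple $(a_*,n,I)$, where $I$ is a compact interval containing a critical point of $f$, with these properties. Modulo $2\pi$, the map $f_{a_*}^n$ sends $I$ into $\inte I$ and has exactly one critical point there. The family $f_a^n|_I$ is admissible at $a_*$.
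\end{definition}

\begin{lemma}\label{l:quad}
Let $I=c+\ve[-1.7,1.7]$ contain a critical point of $f$. Suppose that, for some $n,k,a_1$ and $\tau\ne0$, the function
\[
(x,s)\longmapsto\ve^{-1}\bigl(f^n_{a_1+\tau s}(c+\ve x)-c-2\pi k\bigr)
\]
is sufficiently close to $q_s(x)=s-x^2$ in $C^3([-1.7,1.7]\times[1.5,1.6])$. Then $(a_1+\tau s_*,n,I)$ is a window for some $s_*\in(1.5,1.6)$.
\end{lemma}

\begin{proof}
For these $s$, the map $q_s$ sends $[-1.7,1.7]$ into $[-1.39,1.6]$. Its fixed point $x_+(s)=(\sqrt{1+4s}-1)/2$ is repelling. The function $q_s^2(0)+x_+(s)=s-s^2+x_+(s)$ changes sign on $[1.5,1.6]$ and has negative derivative. Thus at one parameter the critical point lands on $x_+$ after three steps, transversally in $s$. At this parameter, all cycles lie in the invariant interval spanned by the critical orbit.

These properties, and the negative Schwarzian derivative, persist under small $C^3$ perturbations. By Singer's theorem \cite[Ch.~II]{dMvS}, a nonrepelling cycle would attract the critical point or an endpoint of that invariant interval. This is impossible, so the perturbed family is admissible.
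\end{proof}

\section{Computation of the return map}\label{s:return}

\subsection{A standard form near the saddle}
The local stable and unstable manifolds of $O_\mu$ are $C^6$ graphs, jointly in the phase variables and $\mu$. We take them as coordinate planes and keep the names $(x,y,\theta)$. The equations become
\begin{equation}\label{e:std}
\dot x=x(-\alpha+P_1),\qquad\dot y=y(\beta+P_2),\qquad\dot\theta=\omega .
\end{equation}
Here $P_1,P_2$ are $C^4$ functions of $(x,y,\theta,\mu)$. At $\mu=0$ they are independent of $\theta$ and vanish at $x=y=0$.

Fix $\gamma\in(1,\alpha/\beta)$. Choose $\ve$ so small that, for $|x|,|y|\le\ve$ and small $\mu$, we have $\beta+P_2>0$ and $(\alpha-P_1)/(\beta+P_2)\ge\gamma$. Let $\Sigma^-=\{y=\ve\}$ and $\Sigma^+=\{x=\ve\}$.

\subsection{The two passages}
Following $\ell$ gives a map $\mathscr M:(\theta,x)\mapsto(\hat\theta,\hat y)$ from a neighborhood of $x=0$ in $\Sigma^-$ to $\Sigma^+$. It is $C^4$ in $(\theta,x,\mu)$. After a constant shift of the coordinate $\theta$ on $\Sigma^-$,
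\begin{equation}\label{e:outer}
\hat\theta=\theta+\text{const}+O(|x|+\mu),\qquad
\hat y=k_1x+k_2\mu M(\theta)+O(x^2+\mu^2),
\end{equation}
with $k_1,k_2>0$.

This is Melnikov's formula. To first order in $\mu$, the displacement $\zeta$ along $\mathbf e$ satisfies $\zeta'=E\zeta+\mu\langle W,\mathbf e\rangle$. The solutions that are bounded in the past and in the future describe the unstable and stable manifolds. At time $s$ they differ by $\mu M(\theta)e^{\int_0^sE}$. The signs of $k_1$ and $k_2$ follow because $\mathbf e$ points toward $x>0$ on $\Sigma^-$ and toward $y>0$ on $\Sigma^+$.

Put $x=\mu(k_2/k_1)X$ on $\Sigma^-$. Then $\hat y/\mu$ is a $C^3$ function of $(\theta,X,\mu)$ up to $\mu=0$, where it equals $k_2(M(\theta)+X)$. We set
\[
\Sigma=\{(\theta,X)\in\Sigma^-:|X|\le X_0\}.
\]
Here $X_0>0$ is a small constant, with $X_0<\min M$ if $M>0$ everywhere.

For $\hat y>0$, the flow \eqref{e:std} gives a map $\mathscr N:(\hat\theta,\hat y)\mapsto(\theta_1,x_1)$ from $\Sigma^+$ to $\Sigma^-$.

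\begin{proposition}\label{p:inner}
Let $\hat y=\mu Y$, with $Y$ in a compact subset of $(0,\infty)$. As $\mu\to0$,
\[
\theta_1=\hat\theta-K\ln(\mu Y)+\text{\rm const}+o(1),\qquad x_1/\mu=o(1),
\]
in $C^3$ with respect to $(\hat\theta,Y,\ln\mu)$. Moreover $|\det D\mathscr N|\asymp\mu^{\alpha/\beta-1}$.
\end{proposition}

The proof is in Section~\ref{s:inner}. It uses no linearization.

\subsection{The map $\F_\mu=\mathscr N\circ\mathscr M$}
Composing the two passages gives the following.

\begin{proposition}\label{p:return}
There is a constant $a^0$ such that, on each compact subset of $\{M(\theta)+X>0\}$, the difference between $\F_\mu$ and \eqref{e:model} with $a=a^0+K\ln\mu^{-1}$ tends to $0$ as $\mu\to0$. The convergence is in $C^3$ with respect to $(\theta,X,\ln\mu)$. On such a set $|\det D\F_\mu|\asymp\mu^{\alpha/\beta-1}$.
\end{proposition}

\begin{lemma}\label{l:absorb}
For small $\mu$, a solution that stays in $\mathscr U$ and does not converge to $O_\mu$ crosses $\Sigma^-$ infinitely often. All its sufficiently late crossings satisfy $0<X\le O(\mu^{\gamma-1})$.
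\end{lemma}

\begin{proof}
A solution near the saddle leaves $\mathscr U$ if $y<0$, and converges to $O_\mu$ if $y=0$. If $y>0$ it reaches $\Sigma^-$, at a point where $|x|$ is small because $\mathscr U$ is small. By \eqref{e:std} and \eqref{e:outer}, consecutive crossings satisfy
\[
0<x_1\le\ve(\hat y/\ve)^\gamma=O\bigl((|x|+\mu)^\gamma\bigr).
\]
Hence $x_1\le\max\{|x|/2,O(\mu^\gamma)\}$.
\end{proof}

\section{Existence of windows}\label{s:windows}

\begin{proposition}\label{p:window}
If {\rm(H2)} holds and $f$ has a critical point, then $f$ has a window.
\end{proposition}

We use the following lemma, proved in Section~\ref{s:rescale}. Points in its statement are taken modulo $2\pi$.

\begin{lemma}\label{l:rescale}
Assume {\rm(H2)}. Let $c$ be a critical point of $f$. Let $p(a)$ be the continuation of a fixed point $p$ of $f_{a_*}^N$ with $(f^N_{a_*})'(p)>1$. Suppose that:
\begin{enumerate}[\rm(R1)]
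\item for some $m\ge1$, the function $f_a^m(c)-p(a)$ vanishes at $a_*$ and is positive for $a$ slightly larger than $a_*$, and $(f_{a_*}^{m-1})'(f_{a_*}(c))\ne0$;
\item there are points $z>p$, arbitrarily close to $p$, such that $f^l_{a_*}(z)=c$ and $(f^l_{a_*})'(z)\ne0$ for some $l=l(z)$.
\end{enumerate}
Then $f$ has a window.
\end{lemma}

\subsection{The case in which $M$ has a zero}
Let $(\theta_-,\theta_+)$ be a component of $\{M>0\}$. The function $f$ tends to $+\infty$ at both ends, so it has a minimum point $c$. Since $M$ is analytic, $f'\to+\infty$ at $\theta_+$.

Choose $p$ such that $f'\ge2$ on $[p,\theta_+)$ and $f(p)-f(c)=2\pi k$ for an integer $k$. Put $a_*=p-f(c)$. Then $f_{a_*}(c)=p$, and $p$ is fixed modulo $2\pi$. At $a_*$, the derivative of $f_a(c)-p(a)$ in $a$ is $1+(f'(p)-1)^{-1}>0$. This gives (R1).

The map $f_{a_*}-2\pi k:[p,\theta_+)\to[p,\infty)$ has a contracting inverse. Iterating this inverse on a lift of $c$ to the right of $p$ gives (R2).

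\subsection{The case $M>0$}
We work with lifts to $\mathbb R$. We use two theorems of Martens, de Melo and van Strien \cite[Theorems A and B]{MMS}, valid for smooth circle maps with nonflat critical points. First, there is no wandering interval, that is, no interval with disjoint iterates whose points are not attracted to a cycle. Second, the periods of the nonrepelling cycles of such a map are bounded.

\smallskip\noindent\emph{Step 1: the upper map.}
Put $g(\theta)=\max_{\theta'\le\theta}f(\theta')$ and $g_a=g+a$. The map $g$ is continuous and nondecreasing, has degree one, and satisfies $f\le g$.

Modulo $2\pi$, it has finitely many maximal intervals of constancy $[c_i,c_i']$, and at least one. We call them plateaus. Each $c_i$ is a local maximum of $f$ with $f(c_i)=g(c_i)$. Moreover,
\begin{equation}\label{e:off}
f=g\quad\text{and}\quad f'>0\qquad\text{outside }\textstyle\bigcup_i[c_i,c_i')+2\pi\mathbb Z .
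\end{equation}
Indeed, $g$ is locally constant where $f<g$. A critical point at which $f=g$ is a nondegenerate local maximum, so $g$ is constant just to its right.

The rotation number of $g_a$ is continuous and nondecreasing in $a$, and takes all real values. For each irrational value, consider the largest $a$ at which it is attained. This gives uncountably many parameters.

For a critical point $c$ and $n\ge1$, the analytic function $a\mapsto f_a^n(c)$ gains $2\pi n$ when $a$ gains $2\pi$, so it is not constant. Thus only countably many $a$ allow an iterate of a critical point to be critical. Fix $a_0$ in the uncountable set and outside this countable set.

In Steps 2 and 3 we write $f,g$ for $f_{a_0},g_{a_0}$. There is a continuous nondecreasing degree one map $H$ with $H\circ g=H+\Omega$, where $\Omega/2\pi$ is irrational. It is constant on each plateau. Call an interval \emph{essential} if $H$ is not constant on it.

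\smallskip\noindent\emph{Step 2: if $J$ is a compact essential interval, then $|f^n(J)|\to\infty$.}
Write $J=[b,b']$. Since $g(b)<g(b')$, we have $\max_Jf=g(b')$. Also $f(b)\le g(b)$, so $f(J)\supset g(J)$. Hence the intervals $H(f^n(J))=[s_n,t_n]$ satisfy
\[
s_{n+1}\le s_n+\Omega,\qquad t_{n+1}\ge t_n+\Omega .
\]

There are finitely many plateaus and the rotation is irrational. We can therefore choose a plateau $P$ such that $H(P)+n\Omega$ is not the value of $H$ on any plateau for $n\ge1$. The interval $f(P)$ is nondegenerate and has right endpoint $g(P)$.

If $f(P)$ were not essential, induction using \eqref{e:off} would give $f^n(P)\subset H^{-1}(H(P)+n\Omega)$ for all $n\geq1$. Then $f(P)$ would be a wandering interval. Consequently
\[
H(f(P))=[H(P)+\Omega-\delta,\;H(P)+\Omega]\qquad\text{for some }\delta>0 .
\]

Put $\delta'=\min\{\delta/2,t_0-s_0\}$. If a lift of $H(P)$ lies in $(s_n,s_n+\delta')$, then $f^n(J)$ contains the corresponding lift of $P$. In that case $s_{n+1}\le s_n+\Omega-\delta/2$. If $t_n-s_n$ were bounded, $s_n-n\Omega$ would converge. By minimality of the rotation, the loss of $\delta/2$ would then occur infinitely often, a contradiction. So $t_n-s_n\to\infty$, which proves the claim.

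\smallskip\noindent\emph{Step 3: a repelling point whose unstable set covers the circle.}
The nonrepelling periodic points have bounded period. By analyticity they form a finite set $Z$ modulo $2\pi$.

Choose $b'\notin Z$ such that $H^{-1}(H(b'))=\{b'\}$ and $H(b')+n\Omega$ is not the value of $H$ on any plateau for $n\ge0$. Only countably many values of $H(b')$ are excluded. Choose $b<b'$ so that $J=[b,b']$ misses $Z$. Then $J$ is essential, and
\[
f^n(\theta)\le g^n(\theta)\le g^n(b')=f^n(b')\qquad(\theta\in J).
\]
By Step 2, there are $N$, $k$ and $b''\in J$ such that $G=f^N-2\pi k$ satisfies $G(b'')<b''$ and $G(b')>b'$.

Let $p$ be the largest fixed point of $G$ in $[b'',b']$. Then $G(\theta)>\theta$ on $(p,b']$, so $G'(p)\geq1$. Since $p\notin Z$, we get $G'(p)>1$. Every right neighborhood of $p$ has an iterate containing $[p,b']$. This interval is essential, so a further iterate covers the circle.

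Thus each $c_i$ has a preimage $z_i>p$ so close to $p$ that $G'>1$ on $[p,z_i]$. By the choice of $a_0$, the orbit from $z_i$ meets no critical point before $c_i$. All this persists on some interval $[a_0,a_1]$. Pulling $z_i$ back toward $p(a)$ gives (R2) for every $c_i$ and every parameter in this interval.

\smallskip\noindent\emph{Step 4: a critical orbit that lands on $p(a)$.}
The rotation number of $g_{a_1}$ exceeds that of $g_{a_0}$. For large $m$, the function $g_a^m(c_1)-p(a)$ therefore gains more than $2\pi$ across $[a_0,a_1]$. Taking a last zero, we find $m,i,k$ and $a_*\in[a_0,a_1)$ such that
\begin{equation}\label{e:cross}
g_a^m(c_i)-p(a)-2\pi k\ \text{ is zero at $a_*$ and positive just to the right of $a_*$.}
\end{equation}
Among all such choices, take one with $m\ge1$ minimal.

Suppose that $g_{a_*}^j(c_i)\in[c_{i'},c_{i'}')$ modulo $2\pi$ for some $0<j<m$. This point is continuous and nondecreasing in $a$, so it stays in the plateau for $a$ slightly larger than $a_*$. For these $a$ we have $g_a^m(c_i)=g_a^{m-j}(c_{i'})$ modulo $2\pi$. This contradicts minimality.

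Hence the points $g_a^j(c_i)$, $0<j<m$, avoid the half-open plateaus at $a_*$ and just to its right. By \eqref{e:off}, we have $g_a^m(c_i)=f_a^m(c_i)$ for these $a$, and $f'>0$ at the intermediate points. So \eqref{e:cross} gives (R1). Lemma~\ref{l:rescale} now proves Proposition~\ref{p:window}. \qed

\section{Proof of Theorem~\ref{t:main}}\label{s:proof1}

\head{A. Escape.}
Suppose that a solution stays in $\mathscr U$ and does not converge to $O_\mu$. By Lemma~\ref{l:absorb}, it eventually crosses $\Sigma^-$ with $X=o(1)$. If $M<0$, then \eqref{e:outer} gives $\hat y<0$, and the solution leaves $\mathscr U$. This proves (a).

\head{B. The invariant torus.}
In case (b) we have $f'>0$. Write $\F_\mu(\theta,X)=(\theta_1,X_1)$. For small $X_0$ and $\mu$, Proposition~\ref{p:return} gives, on $\Sigma$,
\[
\partial_\theta\theta_1\ge2b>0,\qquad|\partial_X\theta_1|\le B,\qquad\|X_1\|_{C^1}=o(1),
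\]
with $b,B$ independent of $\mu$.

The graph of a $(b/B)$-Lipschitz function $\Xi:\Sb\to[-X_0,X_0]$ is therefore mapped onto the graph of an $o(1)$-Lipschitz function $\tilde\Xi$. Comparing the images of $(\theta,X)$ and $(\theta,\Xi(\theta))$ gives
\[
|X_1-\tilde\Xi(\theta_1)|\le o(1)\,|X-\Xi(\theta)| .
\]
So the graph transform is a contraction, and its fixed graph attracts $\Sigma$. The flow through this graph forms the required torus, and Lemma~\ref{l:absorb} gives the assertion about $\mathscr U$.

On the graph, $\F_\mu$ is a circle homeomorphism and has zero entropy. An SRB measure has positive entropy by Pesin's formula. This proves (b).

\head{C. Strange attractors.}
Let $(a_*,n,I)$ be a window given by Proposition~\ref{p:window}, with critical point $c$. Put
\begin{equation}\label{e:mu}
\mu_j(a)=\exp\bigl(-(a+2\pi j-a^0)/K\bigr).
\end{equation}
Take $R=I\times[-\eta,\eta]$ with $\eta$ small, and let $a$ range over a small interval $J$ around $a_*$. By Proposition~\ref{p:return}, the maps $T_{a,j}=\F^n_{\mu_j(a)}|_R$ converge in $C^3$ to $(F_a,0)$, where
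\[
F_a(\theta,X)=f_a^{n-1}\bigl(\theta+a-K\ln(M(\theta)+X)\bigr).
\]
For large $j$ they embed $R$ into its interior.

Conditions (C1) and (C4) follow from Proposition~\ref{p:return}, and (C2) is part of the definition of a window. Since $c$ is a nondegenerate critical point of $f^n_{a_*}$,
\[
\partial_XF_{a_*}(c,0)=-\frac K{M(c)}\,(f_{a_*}^{n-1})'(f_{a_*}(c))\ne0 .
\]
This is (C3).

Proposition~\ref{p:WY} applies with $\#\mathscr C=1$. For $a\in\Delta_j$, almost every point of $R$ is generic for one ergodic SRB measure of $T_{a,j}$. The average of its first $n$ images under $\F_{\mu_j(a)}$ is the required measure $\nu$.

Finally, let $\Delta=\bigcup_j\mu_j(\Delta_j)$. For every small $r$ there is a $j$ such that $\mu_j(J)\subset(0,r)$ and $\mu_j\asymp r$ on $J$. Since $|\mu_j'|=\mu_j/K$ and $|\Delta_j|\ge\sigma$, we get $|\Delta\cap(0,r)|\ge\text{const}\cdot r$. \qed

\section{Proof of Theorem~\ref{t:global} and Proposition~\ref{p:counter}}\label{s:proof2}

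For the forcing \eqref{e:forcing} with $r_M>1$, put $\lambda=1/r_M\in(0,1)$. After translating $\theta$ and $a$,
\[
f_a(\theta)=\theta+a-K\ln(1-\lambda\cos\theta).
\]
The inclusion $\F_\mu(\Sigma)\subset\Sigma$ follows from Proposition~\ref{p:return}.

\subsection{Case (i)}\label{s:large}
Put $\kappa=K\lambda\ge\kappa_0$. All constants in this subsection are absolute; in particular they are uniform as $\lambda\to1$.

With $w=1-\lambda\cos\theta\in(0,2)$, we have $f'=1-\kappa\sin\theta/w$ and $f''=\kappa(\lambda-\cos\theta)/w^2$. The identity $w^2-(\lambda-\cos\theta)^2=(1-\lambda^2)\sin^2\theta$ gives
\[
|f''|=\frac\kappa w\Bigl(1-(1-\lambda^2)\frac{(1-f')^2}{\kappa^2}\Bigr)^{1/2}.
\]
Put $r=1/100$ and $\Gamma=\kappa r/8$. For large $\kappa$ it follows that
\begin{align}
|f'|\ge\Gamma,\quad|f''/f'|\le4/r&\qquad\text{where }|\sin\theta|\ge r/2,\label{e:good}\\
|f''|\ge\kappa/3&\qquad\text{where }|f'|\le12.\label{e:bad}
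\end{align}
Let $c_1,c_2$ be the two critical points, and let $G=\{|\sin\theta|\ge r\}$.

\begin{lemma}
If $\kappa_0$ is large, there is $a_*$ such that $f_{a_*}^n(c_i)\in G$ for all $n\ge1$ and $i=1,2$.
\end{lemma}

\begin{proof}
Write $\theta_n(a)=\theta_n^i(a)=f_a^n(c_i)$, and use dots for derivatives in $a$. Then $\dot\theta_1=1$ and $\dot\theta_{n+1}=1+f'(\theta_n)\dot\theta_n$. Put $q_n=|\ddot\theta_n|/\dot\theta_n^2$, so that $q_1=0$. As long as $\theta_1,\dots,\theta_n\in G$, \eqref{e:good} gives
\[
|\dot\theta_{n+1}|\ge\tfrac12|f'(\theta_n)||\dot\theta_n|\ge\tfrac12\Gamma|\dot\theta_n|,\qquad
q_{n+1}\le4(4/r+q_n)/\Gamma .
\]
Thus $q_n=O(1/\kappa)$. In other words, $1/|\dot\theta_n|$ is $O(1/\kappa)$-Lipschitz on any interval where $\theta_1,\dots,\theta_{n-1}\in G$.

Given a triple $(a,n_1,n_2)$, put
\[
t_i=1/|\dot\theta^i_{n_i}(a)|,\qquad t=\max(t_1,t_2),\qquad J=[a-t,a+t].
\]
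Call the triple \emph{good} if $\theta^i_j(J)\subset G$ for $1\le j<n_i$ and $i=1,2$. The triple $(0,1,1)$ is good. From any good triple we construct another as follows.

Call $i$ \emph{active} if $t_i\ge t/1000$. On $J$, the function $1/|\dot\theta^i_{n_i}|$ equals $t_i(1+O(1/\kappa))$ if $i$ is active, and is at most $t/500$ otherwise.

For active $i$, the map $\theta^i_{n_i}$ sends $[a-t/2,a+t/2]$ onto an interval of length at least $0.9$, with distortion $1+O(1/\kappa)$. The set $\{|\sin\theta|<2r\}$ occupies less than one fifth of any such interval. So there is $a'\in[a-t/2,a+t/2]$ with $|\sin\theta^i_{n_i}(a')|\ge2r$ for all active $i$. Replace $a$ by $a'$, and increase $n_i$ by one for active $i$. Denote the new quantities by primes.

We have $t_i'=O(t/\kappa)$ for active $i$, and $t_i'\le t/500$ otherwise. Hence $t'\le t/500$ and $J'\subset J$. For active $i$, the function $\theta^i_{n_i}$ moves by at most $2t'/t_i$ from its value at $a'$ on $J'$. If both indices are active, this is $O(1/\kappa)$. If only $i$ is active, then $t_i=t$ and it is at most $1/250$. In both cases it is less than $r$, so the new triple is good.

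The intervals $J$ shrink to a point $a_*$. Both $n_i$ tend to infinity, because $t_i\le t\to0$. This proves the lemma.
\end{proof}

We next show that $f=f_{a_*}$ is Misiurewicz. Let $U=\{|f'|<12\}$. By \eqref{e:bad}, $f'$ is monotone on each component of $U$, and each component contains one critical point $c$. For $\theta\ne c$ in that component,
\begin{equation}\label{e:d}
d:=|f(\theta)-f(c)|\le\frac3\kappa\Bigl|\int_c^\theta f'f''\Bigr|=\frac{3f'(\theta)^2}{2\kappa}=O(1/\kappa).
\end{equation}

Let $J_1$ be the interval between $f(c)$ and $f(\theta)$, and let $J_{j+1}=f(J_j)$. Let $n\ge2$ be the first index with $|J_n|>r/2$. For $j<n$, the interval $J_j$ meets $G$, so \eqref{e:good} holds on it. Thus $n$ is finite, $\sum_{j<n}|J_j|\le r$, and $f^{n-1}$ has distortion at most $e^4$ on $J_1$.

Put $D=|(f^{n-1})'(f(\theta))|$. Then $D\ge\Gamma^{n-1}$ and $e^4Dd\ge r/2$. By \eqref{e:d},
\[
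|(f^n)'(\theta)|^2\ge\tfrac23\kappa\,dD^2\ge\frac{\kappa r}{3e^4}\,\Gamma^{n-1}\ge12^{2n}
\]
for large $\kappa$. Also $f^j(\theta)\notin U$ for $0<j<n$.

Choose $\delta_0$ with $\mathscr C_{\delta_0}\subset U$. Split an orbit into single steps outside $U$ and blocks of length $n$ as above. Each complete piece expands by at least $12$ per iterate. An orbit segment that ends in $\mathscr C_{\delta_0}$ consists of complete pieces. In a segment that avoids $\mathscr C_{\delta_0}$, an incomplete final block starts with derivative at least $\kappa\delta_0/3$ and then expands by at least $12$ per iterate. Hence Definition~\ref{d:mis} holds with $\Gamma_0=11$ and $c_0=1$.

The sum \eqref{e:trans} is at least $1-\sum_{j\ge1}\Gamma^{-j}>0$, so the family is admissible. By \eqref{e:good}, both intervals of monotonicity are mapped onto $\Sb$. Apply Proposition~\ref{p:WY} to $T_{a,j}=\F_{\mu_j(a)}$ on $\Sigma$, with $\mu_j$ as in \eqref{e:mu}. The other hypotheses and the density estimate are checked as in Section~\ref{s:proof1}C, with $n=1$. This proves case (i).

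\subsection{A window that attracts almost every point}
\begin{lemma}\label{l:trap}
Suppose that $M>0$ and $(a_*,n,I)$ is a window. Assume that every critical point of $f_{a_*}$ has an iterate in $\inte I$, and that every cycle missing $\inte I$ is repelling. If $a$ is close to $a_*$ and $j$ is large, then almost every point of $\Sigma$ enters the rectangle $R$ of Section~\ref{s:proof1}C under $\F=\F_{\mu_j(a)}$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of points whose $f_{a_*}$-orbits miss $\inte I$. It is a compact forward invariant proper subset of $\Sb$, with no critical points and only repelling cycles. By Ma\~n\'e's theorem \cite{Ma}, such a set is uniformly expanding. So for some $N$ and $\delta>0$ we have $|(f_{a_*}^N)'|>4$ on the $2\delta$-neighborhood of $\Lambda$.

In particular $\Lambda$ contains no interval. By compactness, there are $\delta'>0$ and $N'$ such that every arc of length $\delta$ contains an arc of length $\delta'$ which enters a fixed compact subset of $\inte I$ within $N'$ iterates.

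Let $Z$ be the set of points that never enter $R$. For $a$ close to $a_*$ and $j$ large, compactness shows that $\F(Z)$ lies within $\delta$ of $\Lambda\times\{0\}$. Consider short graphs $X=\Xi(\theta)$ of small $C^2$ norm over the $2\delta$-neighborhood of $\Lambda$. By Proposition~\ref{p:return}, $\F^N$ maps them to graphs of small $C^2$ norm and stretches them by a factor greater than $3$. The $C^2$ bounds and this expansion give bounded distortion under repeated application of $\F^N$.

If $Z$ has positive area, so does $\F(Z)\subset Z$. By Fubini's theorem, $\F(Z)$ then has a density point in some horizontal circle. Iterate small arcs around this point until their projections first have length at least $\delta$. We obtain graphs of bounded length in which the relative measure of $Z$ tends to $1$. But each such graph contains a piece of length at least $\delta'$ that enters $R$. This is a contradiction.
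\end{proof}

\subsection{Case (ii)}
Fix $K>0$. We verify the hypotheses of Lemma~\ref{l:trap} for a sequence of intervals of $\lambda$ accumulating at $1$. Section~\ref{s:proof1}C, with $J$ small, then completes the proof.

On $(0,2\pi)$ consider the limit map
\[
\varphi(\theta)=\theta+a_\infty-K\ln(1-\cos\theta).
\]
It satisfies $\varphi'=1-K\cot(\theta/2)$ and $\varphi''=K/(2\sin^2(\theta/2))>0$. Let $c$ be its minimum point, and choose $a_\infty$ so that $\varphi(c)=0$. The key inequality is
\begin{equation}\label{e:metric}
\theta\,\varphi'(\theta)^2>\varphi(\theta)\qquad(0<\theta<2\pi,\ \theta\ne c).
\end{equation}
To prove it, note that the difference of the two sides vanishes at $c$. Its derivative is
\[
\varphi'(\varphi'+2\theta\varphi''-1)=K\varphi'\,\frac{\theta-\frac12\sin\theta}{\sin^2(\theta/2)},
\]
which has the sign of $\theta-c$.

Write $\varphi_t=\varphi+t$ and $f_{\lambda,t}=f_{a_\infty+t}$. As $\lambda\to1$, we have $f_{\lambda,t}\to\varphi_t$ with all derivatives on compact subsets of $(0,2\pi)$. Below we choose $\delta,L$ first, then $\eta,\Gamma,B$, then $k$, and finally $\lambda$.

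\smallskip\noindent\emph{Step 1: windows of period two.}
Near $0$, the function $\varphi(\theta)+2K\ln\theta$ is analytic. So there are $t_k\downarrow0$ with $\varphi_{t_k}(t_k)=c+2\pi k$. Put
\[
\ve_k=\frac{t_k}{K\varphi''(c)},\qquad t=t_k\Bigl(1-\frac{\ve_ks}{2K}\Bigr).
\]
For bounded complex $(x,s)$ we have
\[
\frac{\varphi_t(c+\ve_kx)}{t_k}=1-\frac{\ve_k}{2K}\,(s-x^2+o(1)).
\]
Therefore
\begin{equation}\label{e:two}
\ve_k^{-1}\bigl(\varphi_t^2(c+\ve_kx)-c-2\pi k\bigr)\longrightarrow s-x^2,
\end{equation}
with all derivatives. Take $k$ large and then $\lambda$ close to $1$. By Lemma~\ref{l:quad}, the family $f_{\lambda,t}$ has a window with $n=2$ and $I=c+\ve_k[-1.7,1.7]$, at a parameter $t=t_k+O(\ve_k^2)$. We use this $t$ from now on.

\smallskip\noindent\emph{Step 2: passages near $c$.}
For small $d=|\theta-c|$ we have $|(\varphi_t^2)'(\theta)|\asymp d/(\ve_k+d^2)$, with constants depending only on $K$. Fix a small $\delta<c/2$ and a large $L$ so that, for large $k$,
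\begin{equation}\label{e:far}
|(\varphi_t^2)'(\theta)|>2\sqrt{4\pi/c}\qquad\text{if }L\ve_k\le d\le\delta .
\end{equation}
Put $U=(c-\delta,c+\delta)$. For small $\delta$ and large $k$, its image is disjoint from $U$. By \eqref{e:two},
\begin{equation}\label{e:near}
|(\varphi_t^2)'(\theta)|>3\quad\text{and}\quad\varphi_t^2(\theta)\in U\bmod2\pi\qquad\text{if }1.7\ve_k\le d\le L\ve_k .
\end{equation}
For fixed $k$, these statements persist for $f_{\lambda,t}$ when $\lambda$ is close to $1$.

\smallskip\noindent\emph{Step 3: an expanding metric.}
Choose $\eta\in(0,c/2)$ with $\varphi>2\eta$ outside $U$. For $\theta\in[0,2\pi)$ put $\varrho(\theta)=\max(\theta,\eta)^{-1/2}$, and regard $\varrho$ as a function on $\Sb$. Fix $\Gamma>\sqrt{2\pi/\eta}$. Let $B$ be a small open neighborhood of $0\in\Sb$ on which $K|\cot(\theta/2)|\ge2(\Gamma+1)$. Put
\[
B_\lambda=\{\theta\in B:|f_{\lambda,t}'(\theta)|<\Gamma\}.
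\]
We claim that, for $k$ large and $\lambda$ close to $1$,
\begin{equation}\label{e:expand}
\varrho(f_{\lambda,t}(\theta))\,|f'_{\lambda,t}(\theta)|>\varrho(\theta)\qquad(\theta\notin U\cup B_\lambda).
\end{equation}
On $B\setminus B_\lambda$ this follows from the choice of $\Gamma$. On the compact complement of $U\cup B$, inequality \eqref{e:metric} persists for $f_{\lambda,t}$, and $f_{\lambda,t}>\eta$. There $\varrho(f_{\lambda,t}(\theta))\ge f_{\lambda,t}(\theta)^{-1/2}$ and $\varrho(\theta)\le\theta^{-1/2}$, which gives the claim.

\smallskip\noindent\emph{Step 4: the second critical point.}
Let $\theta\in B$, represented by a real number near $0$. Write
\[
1-\lambda\cos\theta=(1-\lambda)+\lambda(1-\cos\theta).
\]
If the second summand is the larger, then $|f_{\lambda,t}'|\ge\frac K2|\cot(\theta/2)|-1\ge\Gamma$. Otherwise $|f'_{\lambda,t}|\ge K\lambda|\sin\theta|/(2(1-\lambda))-1$. Hence $B_\lambda$ lies within $O(1-\lambda)$ of $0$.

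On a neighborhood of that size, $f'_{\lambda,t}$ is bounded. So $f_{\lambda,t}(B_\lambda)$ lies within $O(1-\lambda)+O(\ve_k^2)$ of the point $a_\infty+t_k-K\ln(1-\lambda)$. As $\lambda\to1$, this point winds around the circle infinitely often. It lies in the middle half of $I$ for a sequence of open intervals of $\lambda$ accumulating at $1$. For such $\lambda$ close to $1$, we have $f_{\lambda,t}(B_\lambda)\subset\inte I$.

For these $\lambda$, one critical point lies in $\inte I$. By \eqref{e:expand}, the other lies in $B_\lambda$, so it is mapped into $\inte I$.

A cycle that misses $\inte I$ also misses $B_\lambda$. If it misses $U$, it is repelling by \eqref{e:expand}. Otherwise, split it at its visits to $U$. By \eqref{e:expand}, an orbit segment that runs outside $U\cup B_\lambda$ and ends in $U$ has derivative at least $\sqrt{c/4\pi}$ in modulus. Together with \eqref{e:far} and \eqref{e:near}, this shows that every passage from $U$ to $U$ is expanding. The cycle is again repelling.

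Thus Lemma~\ref{l:trap} applies. The corresponding values $r_M=1/\lambda$ form the set $\mathscr I(K)$. This completes the proof of Theorem~\ref{t:global}. \qed

\subsection{Proof of Proposition~\ref{p:counter}}
Let $P_r(\theta)=(1-r^2)/(1-2r\cos\theta+r^2)$ be the Poisson kernel, with $r$ close to $1$. Choose a periodic function $\psi$ with $\psi'=\frac32(1-P_r)$, and put $M_0=e^{\psi/K}$.

Choose a $C^4$ function $\tau$ near $\ell(0)$ with $\tau(\ell(s))=s$. Choose a smooth vector field $W_0$, supported near $\ell(0)$, with
\[
\int\langle W_0(\ell(s)),\mathbf e(s)\rangle e^{-\int_0^sE}\,ds=1 .
\]
The forcing $W(z,\theta)=M_0(\theta-\omega\tau(z))W_0(z)$ has Melnikov function $M_0$. Hence $f=\theta-\psi$ and $f'=(3P_r-1)/2$. This derivative has two simple zeros, so Theorem~\ref{t:main}(c) applies.

On $J=[\frac12,2\pi-\frac12]$ we have $P_r\to0$ uniformly as $r\to1$. For $r$ close to $1$, it follows that $|f'|\le3/4$ on $J$ and that $\psi(J)$ has length greater than $2\pi$. For every $a$, some $\theta\in J$ therefore satisfies $\psi(\theta)=a$ modulo $2\pi$. This is a fixed point of $f_a$ with multiplier at most $3/4$ in modulus. By Proposition~\ref{p:return} and compactness in $a$, it continues to an attracting fixed point of $\F_\mu$ for every small $\mu$. \qed

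\section{Computational proofs}\label{s:comp}

\subsection{Proof of Proposition~\ref{p:inner}}\label{s:inner}
Put $\xi=\ln x$ and use $s=\ln(y/\hat y)$ as independent variable. It runs from $0$ to $s_1=\ln(\ve/\hat y)=\ln\mu^{-1}+O(1)$. By \eqref{e:std},
\begin{equation}\label{e:log}
\frac{d\xi}{ds}=-\frac\alpha\beta+G_1,\qquad\frac{d\theta}{ds}=K+G_2 .
\end{equation}
The functions $G_i$ are $C^4$ in $(x,y,\theta,\mu)$. They vanish at $x=y=\mu=0$, and their restrictions $G_i^0(x,y)$ to $\mu=0$ do not depend on $\theta$.

By a \emph{logarithmic derivative} of a function we mean the result of applying at most three of the operators $x\partial_x$, $y\partial_y$, $\partial_\theta$, $\mu\partial_\mu$. This includes the function itself. Every logarithmic derivative of $G_i$ is $C^1$ and vanishes at $x=y=\mu=0$, so it is $O(x+y+\mu)$. Along the solution, $x\le\ve e^{-\gamma s}$ and $y=\ve e^{s-s_1}$. Thus
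\begin{equation}\label{e:int}
\int_0^{s_1}(x+y+\mu)\,ds=O(1).
\end{equation}

Apply Gronwall's inequality successively to the variational equations of orders one, two and three for \eqref{e:log}. By \eqref{e:int}, the derivatives of these orders of $(\xi,\theta)$ with respect to $(\hat\theta,\ln\hat y,\ln\mu)$ are uniformly bounded on $[0,s_1]$. By \eqref{e:log}, the same holds for derivatives that involve $s$. It therefore holds for the derivatives of the exit values at $s=s_1$. Since $x_1\le\ve e^{-\gamma s_1}=O(\mu^\gamma)$, we obtain
\[
x_1/\mu=e^{\xi(s_1)-\ln\mu}=O(\mu^{\gamma-1})\quad\text{in }C^3 .
\]

To compute $\theta_1$, define $\chi_1(x)$ and $\chi_2(y)$ by $\chi_i(0)=0$ and
\[
x\chi_1'(x)=\frac{G_2^0(x,0)}{-\alpha/\beta+G_1^0(x,0)},\qquad y\chi_2'(y)=G_2^0(0,y).
\]
Both right sides are $C^4$ and vanish at $0$. Along the solution,
\[
\frac d{ds}\bigl(\theta-Ks-\chi_1(x)-\chi_2(y)\bigr)=G_3,
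\]
where $G_3=G_2-x\chi_1'(x)(-\alpha/\beta+G_1)-y\chi_2'(y)$.

The function $G_3$ is $C^4$ and vanishes on both $\{x=\mu=0\}$ and $\{y=\mu=0\}$. Its logarithmic derivatives are $C^1$ and vanish on the same sets, so they are $O(\min(x,y)+\mu)$. Since $\gamma>1$, the product $xy$ decreases along the solution. Hence $\min(x,y)\le\sqrt{\ve\hat y}=O(\mu^{1/2})$.

By the bounds on the variational equations, $\int_0^{s_1}G_3\,ds$ is $O(\mu^{1/2}\ln\mu^{-1})$ in $C^3$. The functions $\chi_1(x_1)$ and $\chi_2(\hat y)$ also tend to $0$ in $C^3$. Therefore
\[
\theta_1=\hat\theta+Ks_1+\chi_2(\ve)-\chi_1(\ve)+o(1),
\]
which is the stated formula.

Finally, the passage time is $T=(\theta_1-\hat\theta)/\omega=s_1/\beta+O(1)$. The divergence of \eqref{e:std} is $\beta-\alpha+O(x+y+\mu)$. The normal speeds at $\Sigma^\pm$ are bounded above and below. Liouville's formula and \eqref{e:int} give $|\det D\mathscr N|\asymp e^{(\beta-\alpha)T}\asymp\mu^{\alpha/\beta-1}$. \qed

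\subsection{Proof of Lemma~\ref{l:rescale}}\label{s:rescale}
Put $t=a-a_*$. By Koenigs' theorem there is a coordinate $\Psi_t$ near $p(a)$, real on the real axis and holomorphic in the point and in $t$, such that
\[
\Psi_t(p(a))=0,\qquad\Psi_t'>0,\qquad\Psi_t\circ f_a^N=\Lambda(t)\Psi_t,\qquad\Lambda(0)>1 .
\]
Take $z$ as in (R2), well inside the domain of this coordinate. Let $w(t)>0$ be the coordinate of its continuation as a preimage of $c$.

By (R1), (R2) and the nondegeneracy of $c$,
\begin{align*}
\Psi_t\bigl(f_a^m(c+\xi)\bigr)&=d(t)+\xi^2B_1(\xi,t),\\
f_a^l\bigl(\Psi_t^{-1}(w(t)+\zeta)\bigr)&=c+\zeta B_2(\zeta,t).
\end{align*}
The functions $B_i$ are holomorphic, with $B_i(0,0)\ne0$. Also $d(t)=t^kd_0(t)$ for some $k\ge1$, with $d_0$ holomorphic and $d_0(0)>0$.

Put $\Phi_n(t)=\Lambda(t)^nd(t)-w(t)$. As long as the intermediate points stay in the domain of $\Psi_t$,
\begin{equation}\label{e:ret}
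f_a^{m+nN+l}(c+\xi)-c=\zeta B_2(\zeta,t),\qquad\zeta=\Phi_n(t)+\Lambda(t)^n\xi^2B_1(\xi,t).
\end{equation}

We have $\Phi_n(0)<0$, while $\Phi_n(t)\to\infty$ for fixed small $t>0$. Thus $\Phi_n$ has a small zero $t_n>0$. The equation $\Lambda(t_n)^nd(t_n)=w(t_n)$ shows that $t_n\to0$ exponentially fast. For complex $t$ with $|t-t_n|=o(t_n)$, it follows that
\[
\Lambda(t)^n=\Lambda(t_n)^n(1+o(1)),\qquad\Phi_n'(t)=\frac{k\,w(0)}{t_n}(1+o(1)).
\]

Set $b_i=B_i(0,t_n)$ and
\[
\ve_n=-\frac1{\Lambda(t_n)^nb_1b_2},\qquad\tau_n=\frac{\ve_n}{b_2\Phi_n'(t_n)} .
\]
Then $\ve_n\to0$ and $\tau_n=O(t_n|\ve_n|)$. Substitute $\xi=\ve_nx$ and $t=t_n+\tau_ns$ in \eqref{e:ret}. Uniformly for bounded complex $(x,s)$,
\[
\zeta=\frac{\ve_n}{b_2}\bigl(s-x^2+o(1)\bigr).
\]
The intermediate points have coordinates of modulus at most $w(0)+o(1)$, so \eqref{e:ret} is valid.

The rescaled return map $\zeta B_2(\zeta,t)/\ve_n$ therefore converges to $s-x^2$, uniformly on bounded subsets of $\mathbb C^2$. By Cauchy's estimates, it converges in $C^3$ on real compact sets. Lemma~\ref{l:quad} gives a window for large $n$. \qed

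\begin{thebibliography}{99}

\bibitem{AS} V. S. Afraimovich and L. P. Shilnikov, \emph{The ring principle in problems of interaction between two self-oscillating systems}, J. Appl. Math. Mech. \textbf{41} (1977).

\bibitem{BC} M. Benedicks and L. Carleson, \emph{The dynamics of the H\'enon map}, Ann. of Math. \textbf{133} (1991), 73--169.

\bibitem{Bo} P. Boyland, \emph{Bifurcations of circle maps: Arnol'd tongues, bistability and rotation intervals}, Comm. Math. Phys. \textbf{106} (1986), 353--381.

\bibitem{DRV} L. J. D\'iaz, J. Rocha and M. Viana, \emph{Strange attractors in saddle-node cycles: prevalence and globality}, Invent. Math. \textbf{125} (1996), 37--74.

\bibitem{Ma} R. Ma\~n\'e, \emph{Hyperbolicity, sinks and measure in one dimensional dynamics}, Comm. Math. Phys. \textbf{100} (1985), 495--524.

\bibitem{MMS} M. Martens, W. de Melo and S. van Strien, \emph{Julia--Fatou--Sullivan theory for real one-dimensional dynamics}, Acta Math. \textbf{168} (1992), 273--318.

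\bibitem{Mc} C. McMullen, \emph{The Mandelbrot set is universal}, in: The Mandelbrot Set, Theme and Variations, Cambridge Univ. Press, 2000.

\bibitem{dMvS} W. de Melo and S. van Strien, \emph{One-Dimensional Dynamics}, Springer, 1993.

\bibitem{MO} A. Mohapatra and W. Ott, \emph{Homoclinic loops, heteroclinic cycles, and rank one dynamics}, SIAM J. Appl. Dyn. Syst. \textbf{14} (2015), 107--131.

\bibitem{MV} L. Mora and M. Viana, \emph{Abundance of strange attractors}, Acta Math. \textbf{171} (1993), 1--71.

\bibitem{NPT} S. Newhouse, J. Palis and F. Takens, \emph{Bifurcations and stability of families of diffeomorphisms}, Publ. Math. IH\'ES \textbf{57} (1983), 5--71.

\bibitem{O} W. Ott, \emph{Strange attractors in periodically-kicked degenerate Hopf bifurcations}, arXiv:0706.2370.

\bibitem{PT} J. Palis and F. Takens, \emph{Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations}, Cambridge Univ. Press, 1993.

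\bibitem{R} A. A. P. Rodrigues, \emph{Rank-one strange attractors versus heteroclinic tangles}, arXiv:2201.00886.

\bibitem{SST} A. Shilnikov, L. Shilnikov and D. Turaev, \emph{On some mathematical topics in classical synchronization. A tutorial}, Internat. J. Bifur. Chaos \textbf{14} (2004), 2143--2160.

\bibitem{W} Q. Wang, \emph{On the dynamics of a time-periodic equation}, arXiv:0802.4281.

\bibitem{WOk} Q. Wang and A. Oksasoglu, \emph{On the dynamics of certain homoclinic tangles}, arXiv:0802.4272.

\bibitem{WO} Q. Wang and W. Ott, \emph{Dissipative homoclinic loops and rank one chaos}, arXiv:0802.4283; published as \emph{Dissipative homoclinic loops of two-dimensional maps and strange attractors with one direction of instability}, Comm. Pure Appl. Math. \textbf{64} (2011), 1439--1496.

\bibitem{WY1} Q. Wang and L.-S. Young, \emph{Strange attractors with one direction of instability}, Comm. Math. Phys. \textbf{218} (2001), 1--97; section numbers refer to arXiv:math/9909012.

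\bibitem{WY2} Q. Wang and L.-S. Young, \emph{From invariant curves to strange attractors}, Comm. Math. Phys. \textbf{225} (2002), 275--304.

\bibitem{WY3} Q. Wang and L.-S. Young, \emph{Nonuniformly expanding 1D maps}, Comm. Math. Phys. \textbf{264} (2006), 255--282.

\bibitem{WY4} Q. Wang and L.-S. Young, \emph{Toward a theory of rank one attractors}, Ann. of Math. \textbf{167} (2008), 349--480.

\bibitem{WY5} Q. Wang and L.-S. Young, \emph{Dynamical profile of a class of rank-one attractors}, Ergodic Theory Dynam. Systems \textbf{33} (2013), 1221--1264.

\end{thebibliography}

\end{document}
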